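\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{High moments of the Estermann function\\ via rationals of small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $k\geq3$ and $q$ prime, Bettin evaluated the shifted $k$-th moments of the
Estermann function $D(\frac12,a/q)$ over $1\leq a<q$, and deduced an asymptotic
formula for an iterated fourth moment of Dirichlet $L$-functions. We give a short
proof of these results from classical functional equations and two elementary
counting arguments. It uses neither Kloosterman sums nor spectral theory, and it
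improves the saving in the error term to $q^{-1/2+\eps}$ for every $k\geq3$.
\end{abstract}

\section{Introduction}

The moments of the central values $L(\frac12,\chi)$, with $\chi$ ranging over the
characters to a single modulus $q$, become difficult very quickly. The second
moment goes back to Paley~\cite{Pal}. The leading term of the fourth was found by
Heath-Brown~\cite{HB}, but a power saving came only thirty years later, with
Young's work~\cite{You11b} on prime moduli.

Bettin~\cite{Bet19} extended Young's method to the iterated moments
\[
M_k(q):=\frac1{(q-2)^{k-1}}\sumstar_{\chi_1,\dots,\chi_{k-1}}
|L(\tfrac12,\chi_1)|^2\cdots|L(\tfrac12,\chi_{k-1})|^2\,
|L(\tfrac12,\chi_1\cdots\chi_{k-1})|^2 .
\]
Here $q$ is an odd prime, and the star requires $\chi_1,\dots,\chi_{k-1}$ and their
product to be primitive modulo $q$. For $k\geq3$ he evaluated $M_k(q)$ with an error
\begin{equation}\label{old}
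O_\eps\big(k^{Ak}q^{-\delta_k+\eps}\big),\qquad
\delta_k=\frac{k-2-3\vartheta}{2k+5},\quad \vartheta=\frac7{64}.
\end{equation}
His proof, the only one we know of, takes about fifty pages. It relies on the
Deshouillers--Iwaniec bounds for sums of Kloosterman sums, the Kim--Sarnak bound,
an exponential sum estimate of Young, and a companion paper on linear correlations
of the divisor function. We show that none of these is needed.

Throughout, $\nu(h)$ is the number of distinct primes dividing $h$, $\gamma$ is
Euler's constant, and
\[
\lambda_h:=\log\frac{q}{8\pi h}+\gamma .
\]

\begin{theo}\label{t1}
There is an absolute constant $A$ such that, for all $k\geq3$, all odd primes $q$
and all $\eps>0$,
\[
M_k(q)=\sum_{h\geq1}\frac{2^{\nu(h)}}{h^{k/2}}
\Big(\lambda_h^k+\big(-\tfrac\pi2\big)^k\Big)
+O_\eps\big((A\log q)^kq^{-\frac12+\eps}\big).
\]
\end{theo}

\begin{remark}\label{rk}
This implies the estimate~\eqref{old}, uniformly in $k$. Indeed $\delta_k<\frac12$
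(for instance $\delta_3=\frac{43}{704}$), and the inequality $x^k\leq k!\,e^x$ gives
\[
(A\log q)^k=(A/\eps)^k(\eps\log q)^k\leq e^{A/\eps}k^{2k}q^\eps .
\]
\end{remark}

\begin{remark}
We follow the numbering of the January 2017 arXiv version of~\cite{Bet19}.
Theorem~1 is misprinted there: it omits $\gamma$ and has $(-\pi)^k$ for
$(-\pi/2)^k$. The main term above is the one computed in Section~2.1 of that paper.
\end{remark}

\subsection{The Estermann function, twisted moments and continued fractions}

The Estermann function $D(s,a/q)$ is the meromorphic continuation of
$\sum_{n\geq1}d(n)e^{2\pi ina/q}n^{-s}$. Its central value is closely tied to the
twisted second moment
\[
M(a,q):=\frac{q^{1/2}}{q-1}\sumstar_{\chi \bmod q}|L(\tfrac12,\chi)|^2\chi(a),
\]
where the sum is over primitive characters. Orthogonality, together with
$|L(\frac12,\overline\chi)|=|L(\frac12,\chi)|$, gives
\begin{equation}\label{orth}
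\sum_{a=1}^{q-1}M(a,q)^k=q^{k/2}\Big(\frac{q-2}{q-1}\Big)^{k-1}M_k(q).
\end{equation}
Theorem~\ref{t1} therefore has the following companion, obtained with the saving
$\delta_k$ in~\cite[Section~2.1]{Bet19}.

\begin{theo}\label{t2}
There is an absolute constant $A$ such that, for all $k\geq3$, all primes $q$ and
all $\eps>0$,
\[
\sum_{a=1}^{q-1}D(\tfrac12,\tfrac aq)^k
=2\Big(\frac q2\Big)^{\frac k2}\,\Re\sum_{h\geq1}\frac{2^{\nu(h)}}{h^{k/2}}
\Big(e^{\frac{\pi i}4}\lambda_h-e^{-\frac{\pi i}4}\tfrac\pi2\Big)^k
+O_\eps\big((A\log q)^kq^{\frac{k-1}2+\eps}\big).
\]
\end{theo}

The principle behind our proof is that these moments are dominated by a few very
large values. Conrey, Fransen, Klein and Scott~\cite{CFKS} computed the moments of
Dedekind sums in this way, and theirs is the closest earlier argument that we know.
Nordentoft~\cite{Nor} used the singularities of the Lerch zeta-function in a similar
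spirit to treat iterated moments of first powers of $L(\frac12,\chi)$.

The large values of $M(a,q)$ and $D(\frac12,a/q)$ were located by
Bettin~\cite{Bet16}. Following a suggestion of Young~\cite{You11a}, he iterated a
reciprocity law to express these functions through the continued fraction of $a/q$,
and he raised the possibility of studying their distribution from that expression.
Our Lemma~\ref{approx} is a variant of~\cite[Corollary~1]{Bet16}. It allows shifts,
and its proof needs neither reciprocity nor continued fractions. It is phrased in
terms of small solutions of linear congruences, which also govern the second
moments over subgroups studied by Munsch and Shparlinski~\cite{MS}.

\subsection{Outline of the proof}

In~\cite{Bet19} a product of $k$ Estermann functions is expanded in additive
characters. Averaging over $a$ then leads to a divisor problem with the condition
$\pm n_1\pm\dots\pm n_k\equiv0\pmod q$. Instead, we open the divisor function in
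each factor and apply a functional equation to just one of its two variables. This
replaces the additive character by a congruence $m\equiv an\pmod q$. Grouping the
solutions according to the fraction $m/n$, we find that
$q^{-1/2}D(\frac12,a/q)$ is, up to a small error, a sum over the reduced fractions
$m/n\equiv a$ with $|m|n<q$. Apart from a logarithm, each term has size
$(|m|n)^{-1/2}$.

Now multiply $k$ such sums. The diagonal terms, in which all the fractions
coincide, give the entire main term, because each fraction belongs to exactly one
class $a$. Two distinct fractions in the same class satisfy $|mn'-m'n|\geq q$, so
they cannot both be small. For $k\geq3$ this lets us bound the off-diagonal terms in
absolute value. That step fails for $k=2$, so the method does not reprove Young's
theorem.

\subsection{Plan of the paper}

Section~\ref{s2} states the result for mixed shifted moments, Theorem~\ref{t3}, and
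derives Theorems~\ref{t1} and~\ref{t2} from it. Section~\ref{s3} establishes the
approximate formula for the Estermann function. Section~\ref{s4} reduces
Theorem~\ref{t3} to two lemmas, which are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Mixed moments and the deduction of Theorems~\ref{t1} and~\ref{t2}}\label{s2}

From now on $q$ is prime, $1\leq a<q$ and $\kappa\in\{0,1\}$. Put
$c_0(x):=\cos2\pi x$ and $c_1(x):=\sin2\pi x$. For $\Re u,\Re v>\frac12$ let
\begin{equation}\label{defD}
\begin{split}
D_\kappa(u,v;a)&:=\sum_{\ell,n\geq1}
\frac{c_\kappa(\ell na/q)}{\ell^{1/2+u}\,n^{1/2+v}}\\
&\phantom{:}=q^{-1-u-v}\sum_{\ell,n=1}^{q}c_\kappa\big(\tfrac{\ell na}q\big)\,
\zeta\big(\tfrac12+u,\tfrac \ell q\big)\,\zeta\big(\tfrac12+v,\tfrac nq\big),
\end{split}
\end{equation}
where $\zeta(s,x)$ is the Hurwitz zeta-function. By the second line,
$(u-\frac12)(v-\frac12)D_\kappa(u,v;a)$ is entire, symmetric in $u$ and $v$, and of
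polynomial growth in vertical strips. In the notation of~\cite{Bet19}, $D_0$ and
$D_1$ are $D_{\cos;u,v}(\frac12,\frac aq)$ and $D_{\sin;u,v}(\frac12,\frac aq)$.

We write a non-zero rational $r\in\Q^*$ in lowest terms as $r=m/n$ with $n\geq1$,
and call $H(r):=|m|n$ its \emph{height}. There are $2^{\nu(h)}\leq d(h)$ rationals
of each sign with height $h$. Define
\begin{align*}
X_\kappa(u)&:=\Big(\frac q\pi\Big)^{-u}\,
\frac{\Gamma(\frac14+\frac{\kappa-u}2)}{\Gamma(\frac14+\frac{\kappa+u}2)},\\
T_\kappa(u,v;r)&:=\frac{\sgn(r)^\kappa}{2}\,
\frac{X_\kappa(u)\,\zeta(1-u+v)}{|m|^{1/2-u}\,n^{1/2+v}},\\
P_\kappa(u,v;r)&:=T_\kappa(u,v;r)+T_\kappa(v,u;r).
\end{align*}
For $|u|,|v|<\frac12$ we have $T_\kappa=g(u,v)/(v-u)$ with $g$ holomorphic. Hence
$P_\kappa=(g(u,v)-g(v,u))/(v-u)$ is holomorphic in this region, also on $u=v$.

Fix $C>0$ and put
\[
\eta:=\min\Big(\frac1{10},\frac C{\log q}\Big),\qquad\text{so that}\quad
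q^\eta\ll1\quad\text{and}\quad \eta^{-1}\ll\log q .
\]
The letter $A$ denotes a large constant depending only on $C$, not always the same.
Implied constants depend at most on $C$ and $\eps$; in particular they do not depend
on $k$.

\begin{theo}\label{t3}
Let $k\geq3$, and let $\kappa_j\in\{0,1\}$ and $|\alpha_j|,|\beta_j|\leq\eta$ for
$1\leq j\leq k$. Then the series
\[
\mathscr S:=\sum_{r\in\Q^*}\prod_{j=1}^kP_{\kappa_j}(\alpha_j,\beta_j;r)
\]
converges absolutely, $\mathscr S\ll(A\log q)^k$, and
\begin{equation}\label{main}
\sum_{a=1}^{q-1}\prod_{j=1}^kD_{\kappa_j}(\alpha_j,\beta_j;a)
=q^{\frac k2}\mathscr S+O\big((A\log q)^kq^{\frac{k-1}2+\eps}\big).
\end{equation}
\end{theo}

The series is easy to evaluate. If $\sum\kappa_j$ is odd, the terms $r$ and $-r$
cancel. If $\sum\kappa_j$ is even, they are equal. In that case suppose that
$\alpha_j\neq\beta_j$ for all $j$, split each $P_{\kappa_j}$ into its two terms, and
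use
\[
\sum_{\substack{m,n\geq1\\(m,n)=1}}m^{-x}n^{-y}=\frac{\zeta(x)\zeta(y)}{\zeta(x+y)}
\qquad(\Re x,\Re y>1).
\]
The exponents that occur have real part at least $2k/5>1$, and we obtain
\[
\mathscr S=\frac1{2^{k-1}}\sum_{\{\alpha_j',\beta_j'\}=\{\alpha_j,\beta_j\}}
\frac{\zeta(\frac k2-\sum\alpha_j')\,\zeta(\frac k2+\sum\beta_j')}
{\zeta(k-\sum(\alpha_j'-\beta_j'))}
\prod_{j=1}^kX_{\kappa_j}(\alpha_j')\,\zeta(1-\alpha_j'+\beta_j'),
\]
the sum being over the $2^k$ ways of ordering the pairs. Thus $q^{k/2-1}\mathscr S$
is exactly the main term of~\cite[Theorem~4]{Bet19}, with
$\Upsilon=\{j:\kappa_j=1\}$. Dividing~\eqref{main} by $q-1$ and using
$\mathscr S\ll(A\log q)^k$ and Remark~\ref{rk}, we recover that theorem with
$\delta_k$ replaced by $\frac12$.

\subsection{Proof of Theorems~\ref{t1} and~\ref{t2}}

We take $C=1$ and all shifts equal to zero. The value $P_\kappa(0,0;r)$ is twice the
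constant term in the Laurent expansion of $T_\kappa(-s,s;r)$ at $s=0$. Since
$\zeta(1+2s)=\frac1{2s}+\gamma+O(|s|)$ and
$\frac{\Gamma'}{\Gamma}(\frac14+\frac\kappa2)=-\gamma-\log8-(-1)^\kappa\frac\pi2$,
we get
\[
P_\kappa(0,0;r)=\frac{\sgn(r)^\kappa}{2h^{1/2}}
\Big(\lambda_h-(-1)^\kappa\frac\pi2\Big),\qquad h=H(r).
\]
For $z\in\{1,i\}$ let $Y_z(a):=D_0(0,0;a)+zD_1(0,0;a)$. Expand $Y_z(a)^k$ into $2^k$
products and apply Theorem~\ref{t3} to each. This gives
\begin{equation}\label{Y}
\begin{split}
\sum_{a=1}^{q-1}Y_z(a)^k
&=q^{\frac k2}\sum_{h\geq1}\frac{2^{\nu(h)}}{h^{k/2}}\sum_\pm
\Big(\frac{\lambda_h-\frac\pi2\pm z(\lambda_h+\frac\pi2)}2\Big)^k\\
&\quad+O\big((A\log q)^kq^{\frac{k-1}2+\eps}\big),
\end{split}
\end{equation}
and the series over $h$ is $O((A\log q)^k)$. As $Y_i(a)=D(\frac12,\frac aq)$, the
case $z=i$ is Theorem~\ref{t2}.

For $z=1$ the series in~\eqref{Y} is the main term of Theorem~\ref{t1}. To pass from
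$Y_1(a)$ to $M(a,q)$ we use the identity
\begin{equation}\label{YM}
Y_1(a)=M(a,q)+\frac{2\zeta(\frac12)^2}{q^{1/2}+1}
\end{equation}
from~\cite{Bet16}, whose short proof we include. Let $\chi_0$ be the principal
character, let $\tau(\chi)$ be the Gauss sum, and define $\kappa(\chi)\in\{0,1\}$ by
$\chi(-1)=(-1)^{\kappa(\chi)}$. For $q\nmid n$ we have
$e^{2\pi in/q}=\frac1{q-1}\sum_\chi\tau(\overline\chi)\chi(n)$. Taking even and odd
parts and using $\tau(\chi_0)=-1$, we find
\[
c_0(\tfrac nq)+c_1(\tfrac nq)
=\frac1{q-1}\sumstar_{\chi}i^{-\kappa(\chi)}\tau(\overline\chi)\chi(n)
+1-\frac q{q-1}\chi_0(n),
\]
which also holds when $q\mid n$. Replace $n$ by $an$, multiply by $d(n)n^{-s}$, sum
over $n$ and continue to $s=\frac12$. By the functional equation
$i^{-\kappa(\chi)}\tau(\overline\chi)L(\frac12,\chi)=q^{1/2}L(\frac12,\overline\chi)$,
the primitive characters contribute $M(a,q)$. The other terms contribute
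$\zeta(\frac12)^2\big(1-\frac q{q-1}(1-q^{-1/2})^2\big)$, and~\eqref{YM} follows.

By~\eqref{YM},
\[
|M(a,q)^k-Y_1(a)^k|\leq A^kq^{-\frac12}\big(1+|Y_1(a)|^{k-1}\big).
\]
Since $Y_1(a)$ is real, the Cauchy--Schwarz inequality and~\eqref{Y} with exponent
$2k-2$ give
\[
\sum_{a=1}^{q-1}|Y_1(a)|^{k-1}
\leq q^{\frac12}\Big(\sum_{a=1}^{q-1}Y_1(a)^{2k-2}\Big)^{\frac12}
\ll(A\log q)^kq^{\frac k2}.
\]
Hence~\eqref{Y} for $z=1$ remains true with $M(a,q)$ in place of $Y_1(a)$.
Theorem~\ref{t1} now follows from~\eqref{orth}, because
$(\frac{q-1}{q-2})^{k-1}=1+O(2^k/q)$.\qed

\section{The Estermann function and rationals in a residue class}\label{s3}

For $r=m/n\in\Q^*$ in lowest terms, we write $r\equiv a$ if $m\equiv an\pmod q$. Let
\[
R_a:=\{r\in\Q^*:\ r\equiv a,\ H(r)<q\}.
\]
As $q$ is prime, $R_1,\dots,R_{q-1}$ form a partition of the set of $r\in\Q^*$ with
$H(r)<q$. The aim of this section is to express $D_\kappa(\alpha,\beta;a)$ as a sum
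over $R_a$.

\subsection{The functional equation in one variable}

An equivalent form of the first lemma appears in~\cite[Section~3]{Bet16}.

\begin{lemma}\label{dual}
For $\Re u<-\frac12$ and $\Re v>\frac12$ we have
\[
D_\kappa(u,v;a)=\frac{q^{1/2}}2X_\kappa(u)
\sum_{\substack{m\neq0,\ n\geq1\\ m\equiv an \bmod q}}
\frac{\sgn(m)^\kappa}{|m|^{1/2-u}\,n^{1/2+v}} .
\]
\end{lemma}

\begin{proof}
Let $Z(u,b)$ be the continuation of $\sum_{\ell\geq1}c_\kappa(\ell b/q)\ell^{-1/2-u}$.
It depends only on $b$ modulo $q$, so for $\Re v>\frac12$ the identity
$D_\kappa(u,v;a)=\sum_{n\geq1}Z(u,an)n^{-1/2-v}$ extends to all $u\neq\frac12$. It is
therefore enough to show that
\begin{equation}\label{Z}
Z(u,b)=\frac{q^{1/2}}2X_\kappa(u)
\sum_{\substack{m\neq0\\ m\equiv b \bmod q}}\frac{\sgn(m)^\kappa}{|m|^{1/2-u}}
\qquad(\Re u<-\tfrac12).
\end{equation}
If $q\mid b$, this is the functional equation of $\zeta$ when $\kappa=0$, and both
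sides vanish when $\kappa=1$. For $0<b<q$ we use Hurwitz's
formula~\cite[Theorem~12.6]{Apo},
\[
\zeta(1-w,x)=\frac{2\Gamma(w)}{(2\pi)^w}
\sum_{\ell\geq1}\frac{\cos(\frac{\pi w}2-2\pi\ell x)}{\ell^{w}}
\qquad(0<x\leq1,\ \Re w>1).
\]
With $w=\frac12+u$ it gives, after analytic continuation,
\[
\zeta\big(\tfrac12-u,\tfrac bq\big)+(-1)^\kappa\zeta\big(\tfrac12-u,1-\tfrac bq\big)
=\frac{4\Gamma(w)c_\kappa(w/4)}{(2\pi)^w}Z(u,b)
=\frac{2q^{-u}}{X_\kappa(u)}Z(u,b).
\]
The last step uses the reflection and duplication formulae in the form
\[
\Gamma(w)c_\kappa(w/4)=\pi^{1/2}2^{w-1}\,
\Gamma(\tfrac{\kappa+w}2)\big/\Gamma(\tfrac{\kappa+1-w}2).
\]
Expanding the two Hurwitz zeta-functions into their series, we get~\eqref{Z}.
\end{proof}

\subsection{Counting rationals in a residue class}

If $r=m/n$ and $r'=m'/n'$ are distinct and both $\equiv a$, then
\begin{equation}\label{det}
mn'-m'n\ \text{ is a non-zero multiple of }q .
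\end{equation}

\begin{lemma}\label{count}
For $U\geq q$, the number of $r\equiv a$ with $H(r)\leq U$ is $O(\frac Uq\log U)$. In
particular $|R_a|\ll\log q$.
\end{lemma}

\begin{proof}
Consider those $r$ whose denominator lies in $[N,2N)$. They satisfy
$|r|=H(r)/n^2\leq U/N^2$, and by~\eqref{det} any two of them differ by at least
$q/(4N^2)$. So there are at most $1+8U/q$ of them. Now sum over $N=1,2,4,\dots$ with
$N\leq U$.
\end{proof}

\subsection{The approximate formula}

\begin{lemma}\label{approx}
For $|\alpha|,|\beta|\leq\eta$ we have
\[
D_\kappa(\alpha,\beta;a)=q^{\frac12}\sum_{r\in R_a}P_\kappa(\alpha,\beta;r)+O(\log q).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $\alpha\neq\beta$. Write $\alpha=\mu-\omega$ and
$\beta=\mu+\omega$, so that $|\mu|,|\omega|\leq\eta$ and $\omega\neq0$. Put
\begin{align*}
f(s)&:=D_\kappa(\mu-s,\mu+s;a),\\
t_r(s)&:=T_\kappa(\mu-s,\mu+s;r)
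=\tfrac12\sgn(r)^\kappa|r|^\mu X_\kappa(\mu-s)\,\zeta(1+2s)\,H(r)^{-\frac12-s},\\
K(s)&:=e^{s^2-\omega^2}\cdot\frac{s^2-(\frac12-\mu)^2}{\omega^2-(\frac12-\mu)^2}
\cdot\frac{2s}{s^2-\omega^2}.
\end{align*}
By~\eqref{defD}, $f$ is even and has at most simple poles, at $s=\pm(\frac12-\mu)$.
In the strip $|\Re s|\leq1$ the function $t_r$ has at most simple poles, at $s=0$ and
$s=\mu-\frac12$. The kernel $K$ is odd and vanishes at all these points. Its own
poles are at $s=\pm\omega$, each with residue~$1$.

On the lines $\Re s=\sigma=\pm1$ we have $K(s)\ll|s|e^{-(\Im s)^2}$ and
$\zeta(1+2s)\ll|s|^2$, and Stirling's formula gives
$X_\kappa(\mu-s)\ll q^\sigma|s|^2$. Since $1/H(r)\leq|r|\leq H(r)$, it follows that
\begin{equation}\label{tb}
t_r(s)\ll|s|^4q^{\sigma}H(r)^{-\frac12-\sigma+\eta}\qquad(\sigma=\pm1).
\end{equation}

Apply the residue theorem to the odd function $fK$ in the strip $|\Re s|\leq1$. The
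two sides contribute equally, and both residues equal $f(\omega)$. Hence
\[
D_\kappa(\alpha,\beta;a)=f(\omega)=\frac1{2\pi i}\int_{\Re s=1}f(s)K(s)\,ds .
\]
On this line Lemma~\ref{dual} applies. Write each pair $(m,n)$ occurring there as
$e$ times a coprime pair, where $e\geq1$, and let $r=m/n$. If $r\equiv a$, then every
$e\geq1$ occurs, and the sum over $e$ produces the factor $\zeta(1+2s)$ in $t_r(s)$.
Otherwise $q\mid e$, and all such pairs together contribute $O(q^{-3})$ to the double
sum. Therefore $f(s)=q^{1/2}\sum_{r\equiv a}t_r(s)+O(|s|^2)$. By~\eqref{tb} we may
integrate term by term, and so
\[
D_\kappa(\alpha,\beta;a)=q^{\frac12}\sum_{r\equiv a}W(r)+O(1),\qquad
W(r):=\frac1{2\pi i}\int_{\Re s=1}t_r(s)K(s)\,ds .
\]

If $H(r)\geq q$, then~\eqref{tb} gives $q^{1/2}W(r)\ll(q/H(r))^{7/5}$. Applying
Lemma~\ref{count} to the ranges $2^jq\leq H(r)<2^{j+1}q$, we see that these $r$
contribute
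\[
\ll\sum_{j\geq0}2^{-7j/5}\,2^j(j+\log q)\ll\log q .
\]
If $H(r)<q$, we move the line of integration to $\Re s=-1$. The only poles crossed
are $s=\pm\omega$, so by~\eqref{tb}
\[
W(r)=t_r(\omega)+t_r(-\omega)+O\big(q^{-1}H(r)^{\frac12+\eta}\big)
=P_\kappa(\alpha,\beta;r)+O(q^{-\frac12}).
\]
Since $|R_a|\ll\log q$, the lemma follows.
\end{proof}

\section{Separating the diagonal and off-diagonal terms}\label{s4}

Assume the hypotheses of Theorem~\ref{t3} and write
$P_j(r):=P_{\kappa_j}(\alpha_j,\beta_j;r)$. The next lemma handles the diagonal.

\begin{lemma}\label{diag}
We have $P_j(r)\ll H(r)^{-1/2}\log q$ for $H(r)<q$. Moreover
\[
\sum_{H(r)\geq q}\ \prod_{j=1}^k|P_j(r)|\ll(A\log q)^kq^{-\frac12}\log q .
\]
\end{lemma}

The remaining terms are controlled by
\[
S(a):=\sum_{r\in R_a}H(r)^{-\frac12},\qquad
E(a):=\sum_{\substack{r,r'\in R_a\\ r\neq r'}}\big(H(r)H(r')\big)^{-\frac12}.
\]

\begin{lemma}\label{off}
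We have
\[
q^{-\frac12}\leq S(a)\ll1,\qquad
\sum_{a=1}^{q-1}S(a)^2\ll q^{\eps},\qquad
\sum_{a=1}^{q-1}E(a)^2\ll q^{-1+\eps}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t3}]
The convergence of $\mathscr S$ and the bound for it follow from Lemma~\ref{diag},
because $\sum_r H(r)^{-k/2}\leq2\zeta(\frac32)^2$. Put
\[
F_j(a):=q^{-\frac12}D_{\kappa_j}(\alpha_j,\beta_j;a),\qquad
G_j(a):=\sum_{r\in R_a}P_j(r).
\]
By Lemmas~\ref{approx}, \ref{diag} and~\ref{off}, there is $B\ll\log q$ such that
$|P_j(r)|\leq BH(r)^{-1/2}$ for $r\in R_a$ and
\[
|F_j(a)-G_j(a)|\leq Bq^{-\frac12}\leq BS(a).
\]
In particular $|F_j(a)|,|G_j(a)|\leq2BS(a)$. Replacing the factors one at a time, we
get
\[
\Big|\prod_{j=1}^kF_j(a)-\prod_{j=1}^kG_j(a)\Big|\leq k(2B)^kq^{-\frac12}S(a)^{k-1}.
\]
Next, expand $\prod_jG_j(a)$ as a sum over $(r_1,\dots,r_k)\in R_a^k$. Off the
diagonal $r_1=\dots=r_k$ we have $r_j\neq r_1$ for some $j$, and so
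\[
\Big|\prod_{j=1}^kG_j(a)-\sum_{r\in R_a}\prod_{j=1}^kP_j(r)\Big|
\leq kB^kE(a)S(a)^{k-2}.
\]
Since $k\geq3$ and $S(a)\ll1$, we have $S(a)^{k-3}\leq A^k$. We sum over $a$ and
recall that the $R_a$ partition the rationals of height less than $q$:
\[
\sum_{a=1}^{q-1}\prod_{j=1}^kF_j(a)-\sum_{H(r)<q}\ \prod_{j=1}^kP_j(r)
\ll(A\log q)^k\sum_{a=1}^{q-1}\Big(q^{-\frac12}S(a)^2+E(a)S(a)\Big).
\]
By Lemma~\ref{off} and the Cauchy--Schwarz inequality, the last sum is
$O(q^{-1/2+\eps})$. Finally, Lemma~\ref{diag} allows us to drop the condition
$H(r)<q$, and~\eqref{main} follows.
\end{proof}

\section{The diagonal terms}\label{s5}

\begin{proof}[Proof of Lemma~\ref{diag}]
On the circle $|v|=\frac32\eta$ we have $\frac\eta2\leq|v-\alpha_j|\leq\frac14$.
Hence $\zeta(1\pm(v-\alpha_j))\ll\log q$ there, while $X_{\kappa_j}(v)$ and
$X_{\kappa_j}(\alpha_j)$ are $O(1)$. The maximum modulus principle for
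$v\mapsto P_{\kappa_j}(\alpha_j,v;r)$ gives
\[
P_j(r)\ll H(r)^{-\frac12+\frac32\eta}\log q
\ll H(r)^{-\frac12}\max\big(1,H(r)/q\big)^{\frac3{20}}\log q .
\]
This proves the first assertion. For $H(r)\geq q$ it reads
$P_j(r)\ll q^{-1/2}(q/H(r))^{7/20}\log q$. As $k\geq3$, we obtain
\[
\sum_{H(r)\geq q}\ \prod_{j=1}^k|P_j(r)|
\leq(A\log q)^kq^{-\frac32}\sum_{h\geq q}2d(h)\Big(\frac qh\Big)^{\frac{21}{20}}
\ll(A\log q)^kq^{-\frac12}\log q .\qedhere
\]
\end{proof}

\section{The off-diagonal terms}\label{s6}

\begin{proof}[Proof of Lemma~\ref{off}]
The integer $a$ belongs to $R_a$, so $S(a)\geq q^{-1/2}$. For distinct $r,r'\in R_a$,
\eqref{det} gives $q\leq|mn'|+|m'n|\leq2H(r)H(r')$. Thus at most one element of $R_a$
has height less than $(q/2)^{1/2}$, and by Lemma~\ref{count}
\[
S(a)\leq1+|R_a|\,(q/2)^{-\frac14}\ll1 .
\]
Next, the Cauchy--Schwarz inequality and $|R_a|\ll\log q$ give
\[
\sum_{a=1}^{q-1}S(a)^2\ll\log q\sum_{h<q}\frac{d(h)}h\ll(\log q)^3
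\]
and
\begin{equation}\label{E2}
\sum_{a=1}^{q-1}E(a)^2\ll(\log q)^2\sum_{a=1}^{q-1}\
\sum_{\substack{r,r'\in R_a\\ r\neq r'}}\frac1{H(r)H(r')} .
\end{equation}
We bound the last sum with the divisor bound, as is usual for the off-diagonal terms
of a fourth moment (compare~\cite{HB}). Put $x=mn'$ and $y=m'n$. Then
$H(r)H(r')=|xy|$ and $0<|x|,|y|<q^2$, and $x-y$ is a non-zero multiple of $q$. Since
$r$ determines $a$, a given pair $(x,y)$ arises from at most
$d(|x|)d(|y|)\ll q^\eps$ triples $(a,r,r')$. By symmetry we may suppose that
$|x|\geq|y|$, which forces $|x|\geq q/2$. Therefore the double sum in~\eqref{E2} is
\[
\ll q^\eps\sum_{0<|y|<q^2}\frac1{|y|}
\sum_{\substack{q/2\leq|x|<q^2\\ x\equiv y \bmod q}}\frac1{|x|}
\ll q^\eps\cdot\log q\cdot\frac{\log q}q .
\]
As $\eps$ is arbitrary, this completes the proof.
\end{proof}

\end{document}
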